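\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Go}{\mathcal{G}^{(0)}}
\newcommand{\Ga}{\mathcal{G}^{a}}
\newcommand{\Lc}{\mathcal{L}_c}
\newcommand{\Gx}{G\ltimes_\theta X}
\newcommand{\Skewring}{\mathcal{L}_c(\Go)\rtimes_\alpha\Ga}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Steinberg algebras are partial skew rings]{A short proof that Steinberg algebras are partial skew inverse semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beuter and Gon\c{c}alves proved that the Steinberg algebra of a Hausdorff ample groupoid, over any commutative unital ring, is the partial skew inverse semigroup ring of the action of the compact bisections on the unit space. We give a short proof from the definitions, in which the injectivity of the canonical map is deduced from its surjectivity by interchanging two finite sums. Our one lemma also yields their description of partial skew group rings as Steinberg algebras of transformation groupoids.
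\end{abstract}

\maketitle

\section{Introduction}

\'Etale groupoids and inverse semigroup actions are two ways of encoding local symmetries, and the algebras attached to them were first compared by operator algebraists. Paterson (see \cite[Theorem~3.3.1]{Paterson}) and Quigg and Sieben (see \cite{QS}) described C*-algebras of \'etale groupoids as crossed products by inverse semigroups. Abadie (see \cite{Abadie}) described crossed products by partial group actions on spaces as groupoid C*-algebras.

In ring theory, the crossed products correspond to the partial skew rings of \cite{DE} and \cite{EV}, and the groupoid C*-algebras to the Steinberg algebras of \cite{Steinberg} and \cite{CFST}. Beuter and Gon\c{c}alves proved that the Steinberg algebra $A_R(\G)$ of every Hausdorff ample groupoid $\G$ is isomorphic to the partial skew inverse semigroup ring $\Skewring$, see \cite[Theorem~5.2]{BG}. (As pointed out in \cite{GS}, this is implicit in the arXiv version of \cite{Steinberg}.) They also proved the algebraic form of Abadie's result, see \cite[Theorem~3.2]{BG}. For non-Hausdorff and twisted versions, see \cite{Demeneghi, CB} and \cite{Twists}, respectively.

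There is a canonical surjection from the skew ring onto $A_R(\G)$, and the work lies in showing that it is injective. In \cite{BG} an inverse is defined on linear combinations of characteristic functions of disjoint bisections, and its additivity is checked on a common refinement of two such combinations. Hazrat and Li (see \cite[Theorem~2.3]{HL}) obtain the inverse from the universal property of $A_R(\G)$, which moves the consistency problem into the proof of that property, see \cite[Theorem~3.10]{CFST}. Gon\c{c}alves and Steinberg (see \cite{GS}) use a disintegration theorem for modules. The kernel can also be computed by induction on the length of a relation, with a partition of unity at each step, as Buss and Meyer (see \cite[Appendix~B]{BM}) and Cordeiro (see \cite{Cordeiro}) do in more general settings. The argument closest to ours is that of Quigg and Sieben (see \cite[Section~7]{QS}), also used by Buss and Exel (see \cite[Section~2]{BE}). It splits a relation with $n$ terms by means of a partition of unity adapted to that relation and indexed by subsets of $\{1,\dots,n\}$.

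The purpose of this note is to show that, under the hypotheses of \cite{BG}, injectivity needs no construction of its own. We use the \emph{pointwise} product of $A_R(\G)$. If $f$ is supported in a bisection $B$ and $u$ in a bisection $C$, then $fu$ is supported in both, and in the skew ring it may be attached to either one. Given surjectivity, injectivity then follows by evaluating one double sum in two ways, see (\ref{swap}). No common refinement, induction or universal property is needed. The manipulation itself is classical: it is the one which shows that the integral on a manifold does not depend on the partition of unity (see \cite[\S3]{BT}). The canonical map, the lemma on single bisections and the proof of surjectivity are standard, and our contribution is only the shortcut to injectivity.

Section~2 contains the definitions needed to state the theorems. In Section~3 we prove the lemma on single bisections and read off the result for transformation groupoids. In Section~4 we prove the main theorem.

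\section{Preliminaries}

Throughout, $R$ is a commutative ring with unit.

\subsection{Groupoids}

Let $\G$ be a topological groupoid with unit space $\Go$, range map $r(b)=bb^{-1}$ and source map $s(b)=b^{-1}b$. It is \emph{\'etale} if $\Go$ is locally compact Hausdorff and $r,s\colon\G\to\Go$ are local homeomorphisms. A \emph{bisection} is then an open set $B\subseteq\G$ on which $r$ and $s$ are injective, so that they map $B$ homeomorphically onto open subsets of $\Go$. An \'etale groupoid is \emph{ample} if its compact bisections form a basis of its topology.

From now on $\G$ is ample and Hausdorff. If $B$ and $C$ are bisections, then so are
\[
B^{-1}=\{b^{-1}: b\in B\}\quad\text{and}\quad BC=\{bc : b\in B,\ c\in C,\ s(b)=r(c)\}.
\]
With these operations the set $\Ga$ of compact bisections, the empty one included, is an inverse semigroup whose natural order is inclusion (see \cite[Section~2.2]{Paterson}). Since $\G$ is Hausdorff, the members of $\Ga$ are clopen. In particular, $B\cap C\in\Ga$ for all $B,C\in\Ga$.

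\subsection{Steinberg algebras}

For a Hausdorff space $Y$, let $\Lc(Y)$ be the $R$-module of locally constant functions $f\colon Y\to R$ for which $\supp(f)=\{y : f(y)\neq0\}$ is compact. Juxtaposition of functions always denotes their pointwise product. Let $U\subseteq Y$ be open. As compact subsets of $Y$ are closed, extension by zero gives an identification
\[
\Lc(U)=\{f\in\Lc(Y) : \supp(f)\subseteq U\},
\]
which we use without further mention. Thus $\Lc(U)$ is an ideal of $\Lc(Y)$ for the pointwise product.

\begin{definition}
The \emph{Steinberg algebra} $A_R(\G)$ is the $R$-module $\Lc(\G)$ with the convolution product
\[
(f*f')(\gamma)=\sum_{bc=\gamma}f(b)f'(c).
\]
Its \emph{diagonal} is the subalgebra $\Lc(\Go)$.
\end{definition}

\subsection{Partial skew inverse semigroup rings}

For a bisection $B$ put $D_B=\Lc(r(B))\subseteq\Lc(\Go)$. The homeomorphism $s(b)\mapsto r(b)$, $b\in B$, from $s(B)$ to $r(B)$ induces an isomorphism $\alpha_B\colon D_{B^{-1}}\to D_B$, given by
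\begin{equation}\label{action}
\alpha_B(a)(r(b))=a(s(b))\qquad(b\in B).
\end{equation}
The maps $\alpha_B$ with $B\in\Ga$ form the canonical action of $\Ga$ on $\Lc(\Go)$ (see \cite[Proposition~5.3]{Exel} for the action on $\Go$). Formula (\ref{action}) is all that we use about it.

\begin{definition}
Let $\mathcal L=\bigoplus_{B\in\Ga}D_B\delta_B$, where the $\delta_B$ are formal symbols, with the bilinear product determined by
\[
(a\delta_B)(a'\delta_C)=\alpha_B\bigl(\alpha_{B^{-1}}(a)a'\bigr)\delta_{BC}.
\]
Let $\mathcal I$ be the ideal generated by the elements $a\delta_B-a\delta_C$, where $B\subseteq C$ and $a\in D_B$. The \emph{partial skew inverse semigroup ring} of $\alpha$ is $\Skewring=\mathcal L/\mathcal I$. We write $\overline{a\delta_B}$ for the class of $a\delta_B$.
\end{definition}

\section{Single bisections and transformation groupoids}

For a bisection $B$, define
\[
\psi_B\colon D_B\to\Lc(B)\subseteq A_R(\G),\qquad \psi_B(a)=a\circ r|_B .
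\]

\begin{lemma}\label{single}
Let $B$ and $C$ be bisections of $\G$. Then:
\begin{enumerate}[{\rm (i)}]
\item $\psi_B$ is an $R$-linear bijection from $D_B$ onto $\Lc(B)$;
\item if $B\subseteq C$, then $\psi_C$ extends $\psi_B$;
\item $\psi_B(a)*\psi_C(a')=\psi_{BC}\bigl(\alpha_B(\alpha_{B^{-1}}(a)a')\bigr)$ for all $a\in D_B$ and $a'\in D_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) holds because $r|_B\colon B\to r(B)$ is a homeomorphism. Item (ii) holds because $r$ is injective on $C$, so that $r(C\setminus B)$ does not meet $r(B)$.

For (iii), put $d=\alpha_B(\alpha_{B^{-1}}(a)a')\in D_B$. By (\ref{action}),
\[
d(r(b))=a(r(b))\,a'(s(b))\qquad(b\in B).
\]
This is zero unless $s(b)\in r(C)$, so $d\in D_{BC}$. Both sides of (iii) vanish outside $BC$. An element of $BC$ has exactly one factorization $bc$ with $b\in B$ and $c\in C$, since $r(bc)=r(b)$ determines $b$. As $r(c)=s(b)$, both sides take the value $a(r(b))\,a'(s(b))$ at $bc$.
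\end{proof}

The lemma already settles the case of groups, which is not needed in Section~4. Let $\theta_g\colon X_{g^{-1}}\to X_g$, $g\in G$, be a partial action of a discrete group $G$ by homeomorphisms between open subsets of a locally compact, totally disconnected Hausdorff space $X$. Put $\alpha_g(a)=a\circ\theta_{g^{-1}}$ for $a\in\Lc(X_{g^{-1}})$. The \emph{partial skew group ring} is
\[
\Lc(X)\rtimes_\alpha G=\bigoplus_{g\in G}\Lc(X_g)\delta_g,\qquad
(a\delta_g)(a'\delta_h)=\alpha_g\bigl(\alpha_{g^{-1}}(a)a'\bigr)\delta_{gh}.
\]
The \emph{transformation groupoid} $\Gx$ is the subspace $\{(g,x): x\in X_g\}$ of $G\times X$, with unit space $\{1\}\times X\cong X$ and
\[
r(g,x)=x,\qquad s(g,x)=\theta_{g^{-1}}(x),\qquad (g,x)(h,\theta_{g^{-1}}(x))=(gh,x).
\]
It is Hausdorff and ample, since the sets $\{g\}\times U$, with $U\subseteq X_g$ compact and open, form a basis of compact bisections.

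\begin{theorem}[{\cite[Theorem~3.2]{BG}}]\label{group}
There is an isomorphism of $R$-algebras $\Lc(X)\rtimes_\alpha G\to A_R(\Gx)$ which carries $\Lc(X)\delta_1$ onto the diagonal.
\end{theorem}

\begin{proof}
The bisections $B_g=\{g\}\times X_g$ partition $\Gx$ into clopen sets, and a compact set meets only finitely many of them. Hence $A_R(\Gx)=\bigoplus_g\Lc(B_g)$. Moreover,
\[
D_{B_g}=\Lc(X_g),\qquad \alpha_{B_g}=\alpha_g,\qquad B_g^{-1}=B_{g^{-1}},\qquad B_gB_h\subseteq B_{gh}.
\]
So the linear map $a\delta_g\mapsto\psi_{B_g}(a)$ is bijective by Lemma~\ref{single}(i), and multiplicative by (iii) and (ii). It carries $\Lc(X)\delta_1$ onto $\Lc(B_1)$, which is the diagonal.
\end{proof}

\section{Steinberg algebras as partial skew inverse semigroup rings}

We return to an arbitrary Hausdorff ample groupoid. For $B\in\Ga$ and $f\in\Lc(B)$, write
\[
[f]_B=\overline{\psi_B^{-1}(f)\,\delta_B}\ \in\ \Skewring .
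\]
By Lemma~\ref{single}(i), $[f]_B$ is linear in $f$, and every element of $\Skewring$ is a finite sum of such terms. Furthermore, for $B,C\in\Ga$,
\begin{equation}\label{move}
[f]_B=[f]_C\qquad\text{whenever } f\in\Lc(B\cap C).
\end{equation}
Indeed, let $a=\psi_{B\cap C}^{-1}(f)$. By Lemma~\ref{single}(ii) the two sides are $\overline{a\delta_B}$ and $\overline{a\delta_C}$, and both equal $\overline{a\delta_{B\cap C}}$ by the definition of $\mathcal I$.

\begin{theorem}[{\cite[Theorem~5.2]{BG}}]\label{main}
Let $\G$ be a Hausdorff ample groupoid and let $R$ be a commutative ring with unit. There is an isomorphism of $R$-algebras
\[
\psi\colon\Skewring\to A_R(\G),\qquad \psi\bigl(\overline{a\delta_B}\bigr)=\psi_B(a).
\]
\end{theorem}

\begin{proof}
The linear map $\mathcal L\to A_R(\G)$, $a\delta_B\mapsto\psi_B(a)$, is multiplicative by Lemma~\ref{single}(iii), and it vanishes on the generators of $\mathcal I$ by Lemma~\ref{single}(ii). So $\psi$ is a well defined homomorphism, and $\psi([f]_B)=f$.

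To see that $\psi$ is surjective, let $f\in A_R(\G)$ and cover $\supp(f)$ by $C_1,\dots,C_m\in\Ga$. Then
\[
f=\sum_{j=1}^m f\,1_{C_j\setminus(C_1\cup\dots\cup C_{j-1})}.
\]
The sets $C_j$ are clopen, so the $j$-th term lies in $\Lc(C_j)$, and hence in the image of $\psi$.

To see that $\psi$ is injective, let $x=\sum_i[f_i]_{B_i}$ be a finite sum with $\psi(x)=\sum_i f_i=0$. The set $K=\bigcup_iB_i$ is compact and open, so by surjectivity $1_K$ is a finite sum $\sum_j u_j$, with $u_j\in\Lc(C_j)$ and $C_j\in\Ga$. Then $f_i=\sum_j f_iu_j$, and the pointwise product $f_iu_j$ lies in $\Lc(B_i\cap C_j)$. Therefore (\ref{move}) gives
\begin{equation}\label{swap}
x=\sum_{i,j}[f_iu_j]_{B_i}=\sum_{i,j}[f_iu_j]_{C_j}=\sum_j\Bigl[\Bigl(\sum_i f_i\Bigr)u_j\Bigr]_{C_j}=0,
\end{equation}
as required.
\end{proof}

\begin{remark}
In the argument of \cite{QS} and \cite{BE}, the member of the partition of unity indexed by a set $\omega$ of indices must be supported in $\bigcap_{i\in\omega}B_i$ and must annihilate $f_i$ for $i\notin\omega$. Each of the resulting relations is then rewritten as a sum of differences. For an ample groupoid one can take the characteristic functions of the atoms of the Boolean algebra of subsets of $K$ generated by the $B_i$. In (\ref{swap}) any decomposition of $1_K$ will do, and the way in which the $B_i$ overlap is never examined.
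\end{remark}

\begin{remark}
We have used exactly the hypotheses of \cite[Theorem~5.2]{BG}. In particular, $\G$ need not be second countable, $\Go$ need not be compact, and $R$ may have zero-divisors. The Hausdorff hypothesis is essential to the method: without it, $\Ga$ need not be closed under intersections, nor $A_R(\G)$ under pointwise products. We do not claim to simplify the non-Hausdorff results of \cite{Demeneghi, CB, Cordeiro, GS}.
\end{remark}

\end{document}
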